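# Automorphism groups of Cayley graphs with normal connection sets beyond the almost simple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Cayley graph with a normal connection set on an arbitrary finite group $G$. We give a necessary and sufficient condition on the connection set for $\operatorname{Aut}(\Gamma)$ to normalize the group of left and right translations by the layer of $G$. When $G$ has trivial solvable radical, we describe all automorphisms of $\Gamma$ and all isomorphisms between two such graphs. They are either given by an explicit formula, or assembled along a canonical generalized wreath decomposition from those of a quotient and of graphs on proper subgroups. This was previously known for almost simple groups. The results hold for coloured digraphs, and we apply them to quasisimple groups and to group association schemes.

## 1. Introduction

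All groups are finite. A *colouring* of a group $G$ is a function $c$ on $G$ that is constant on conjugacy classes and takes the value $c(1)$ only at $1$. The *Cayley graph* $\operatorname{Cay}(G,c)$ has vertex set $G$, and the ordered pair $(x,y)$ has colour $c(yx^{-1})=c(x^{-1}y)$. Isomorphisms must preserve every colour. A Cayley graph or digraph $\operatorname{Cay}(G,S)$ with a normal (conjugation-invariant) connection set $S$ is the case where the colour classes are $\{1\}$, $S$ and the rest of $G$. For $x,g\in G$ and $A\le G$, put
$$x^{L(g)}=g^{-1}x,\qquad x^{R(g)}=xg,\qquad x^\iota=x^{-1},\qquad A^*=L(A)R(A).$$
The automorphism group of $\operatorname{Cay}(G,c)$ contains $G^*$, and the basic problem is to find what else it contains; see [15].

Answers were first found for particular graphs, such as derangement graphs [3] and complete transposition graphs [6]. For almost simple $G$, Ponomarenko and Vasil'ev [12] used [11] to show that the automorphism group is symmetric, or normalizes $G^*$, or is a generalized wreath product. Cao, Lv and Xia [2] recently gave an explicit description for undirected graphs on almost simple groups. Both arguments use the fact that every nontrivial block containing $1$ contains one fixed simple group with trivial centralizer.

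Our first theorem makes no assumption on $G$. Recall that a *component* of $G$ is a quasisimple subnormal subgroup, and that the *layer* $E(G)$ is the product of the components. Let $1\ne K\le G$. Following [2], call a coset $gK$ *partial* if $c$ is not constant on it, and put
$$P(K)=\langle g\in G\mid gK\text{ is partial}\rangle .$$
This subgroup contains $K$ and is normalized by $\mathbf N_G(K)$. The condition $P(K)\neq G$ is a generalized wreath condition (compare [4]).

**Theorem 1.1.** *Let $G$ be a finite group, let $\Gamma=\operatorname{Cay}(G,c)$, and let $T$ be a component of $G$. Then $R(T)$ is subnormal in $\operatorname{Aut}(\Gamma)$ if and only if none of the following holds:*

(a) *$P(T)\ne G$;*

(b) *$P(K)\le \mathbf C_G(T)$ for some nontrivial subgroup $K$ of $G$;*

(c) *$G=T\times C$ for some subgroup $C$, and $c$ is constant on $z(T\setminus\{1\})$ for each $z\in C$.*

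*Moreover, $E(G)^*\trianglelefteq\operatorname{Aut}(\Gamma)$ if and only if no component of $G$ satisfies* (a), (b) *or* (c).

Now suppose that $G$ has trivial solvable radical. Then $E=E(G)$ is the socle of $G$, and we regard $G$ as a subgroup of $\operatorname{Aut}(E)$. Let $J\le E$ be normal in $G$. For $x\in G$, let $x_J\in\operatorname{Aut}(E)$ act as $x$ on $J$ and trivially on the components outside $J$. If $G'$ also has trivial solvable radical, a bijection $f\colon G\to G'$ is *standard of type $J$* if there is an isomorphism $\varphi\colon E(G)\to E(G')$ with
$$x^f=\varphi^{-1}\,x_J^{-2}x\,\varphi\qquad\text{for all }x\in G.$$
Thus $f$ inverts the part of $x$ that acts on $J$. The standard maps of types $1$ and $E$ are the group isomorphisms and the anti-isomorphisms.

For a component $T$, let $C_T=\mathbf C_{P(T)}(T)$. Let $D_T$ consist of $1$ and all $g\in\mathbf C_G(C_T)\setminus C_T$ for which the product of transpositions $\prod_{z\in C_T}(z,zg)$ is an automorphism of $\Gamma$. Put
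$$K_T=\langle T,D_T\rangle,\qquad H_T=\langle P(T),D_T\rangle .$$
Call $T$ *basal* if $T\le H_{T_1}$ for every component $T_1$. Let $\mathcal T$ be the set of basal components $T$ with $H_T\ne G$, and put
$$K=\langle K_T\mid T\in\mathcal T\rangle,\qquad \mathcal H=\{xH_T\mid x\in G,\ T\in\mathcal T\}.$$
All these objects can be read off from $c$. A prime marks the corresponding object for a second graph. We write $\Gamma[\Lambda]$ for the subgraph induced on $\Lambda$. For $N\trianglelefteq G$, the quotient $\Gamma/N$ is the Cayley graph on $G/N$ in which $gN$ is coloured by the set $c(gN)$.

**Theorem 1.2.** *Let $\Gamma=\operatorname{Cay}(G,c)$ and $\Gamma'=\operatorname{Cay}(G',c')$, where $G$ and $G'$ have trivial solvable radical. If $\Gamma\cong\Gamma'$, then $\mathcal T$ and $\mathcal T'$ are both empty or both nonempty.*

(a) *Suppose that both are empty. Let $M_1,\dots,M_r$ be the distinct subgroups $K_T$ with $D_T\ne\{1\}$, and let $M_0=\mathbf C_G(M_1\cdots M_r)$. Then $G=M_0\times\dots\times M_r$ and*
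$$\operatorname{Aut}(\Gamma)\ge M_0^*\times\operatorname{Sym}(M_1)\times\dots\times\operatorname{Sym}(M_r).$$
*A bijection $f\colon G\to G'$ with $1^f=1$ is an isomorphism $\Gamma\to\Gamma'$ if and only if*

- *$r=r'$ and, after renumbering $M_1',\dots,M_r'$, we have $f=f_0\times\dots\times f_r$ for bijections $f_i\colon M_i\to M_i'$, with $f_0$ standard of some type $J$; and*
- *$c'(g^f)=c(g)=c(g^{x_J})$ for all $g,x\in G$.*

(b) *Suppose that both are nonempty. Then $1\ne K\trianglelefteq G$, and for $T\in\mathcal T$ the proper subgroup $H_T$ contains $K$ and has trivial solvable radical. A bijection $f\colon G\to G'$ is an isomorphism $\Gamma\to\Gamma'$ if and only if*

- *$f$ maps $K$-cosets onto $K'$-cosets and induces an isomorphism $\Gamma/K\to\Gamma'/K'$; and*
- *$f$ maps $\mathcal H$ onto $\mathcal H'$ and induces an isomorphism $\Gamma[\Lambda]\to\Gamma'[\Lambda^f]$ for each $\Lambda\in\mathcal H$.*

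**Remark 1.3.** In (b) we have $\Gamma[xH_T]\cong\operatorname{Cay}(H_T,c)$, so the theorem applies again to these subgraphs. If $G$ is almost simple, then $P(T),D_T,K_T,H_T$ are the subgroups $P,D,K,H$ of [2], on which our definitions are modelled, and we recover [2, Theorem 1.1].

As in that theorem, the quotient $\Gamma/K$ remains in the answer, and this is unavoidable. Given any Cayley graph $\Gamma_0=\operatorname{Cay}(Q,c_0)$, take the regular wreath product $G=\mathrm A_5\wr Q$. Pull $c_0$ back to $G\setminus E$ and give $E\setminus\{1\}$ a new colour. The resulting graph has automorphism group $\operatorname{Sym}(E)\wr\operatorname{Aut}(\Gamma_0)$.

**Remark 1.4.** Let $G$ be arbitrary, put $E=E(G)$, and suppose that $E^*\trianglelefteq\operatorname{Aut}(\Gamma)$. Two vertices have the same stabilizer in $E^*$ exactly when they lie in one coset of $\mathbf C_G(E)$, so these cosets are blocks. By Lemma 2.2, every automorphism fixing $1$ induces a standard map on $G/\mathbf C_G(E)$.

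For almost simple groups, the next criterion is due to [2].

**Corollary 1.5.** *Let $\Gamma=\operatorname{Cay}(G,S)$ with $S$ normal and inverse-closed, and suppose that $\Gamma$ is neither complete nor edgeless. Consider the equality*
$$\operatorname{Aut}(\Gamma)=(R(G)\rtimes\operatorname{Aut}(G,S))\rtimes\langle\iota\rangle,\tag{1}$$
*where $\operatorname{Aut}(G,S)$ is the stabilizer of $S$ in $\operatorname{Aut}(G)$.*

(a) *Suppose that $G$ has a unique minimal normal subgroup and that it is nonabelian, with simple factor $T$. Then* (1) *holds if and only if $P(T)=G$.*

(b) *Suppose that $G$ is quasisimple. Then* (1) *holds if and only if there is no subgroup $1\ne K\le \mathbf Z(G)$ such that $S\setminus\mathbf Z(G)$ is a union of $K$-cosets.*

The *group association scheme* of $G$ is $\operatorname{Cay}(G,c)$ with $c(g)=g^G$. A *scheme isomorphism* is an isomorphism up to renaming the colours.

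**Corollary 1.6.** *For every finite group $G$, the automorphism group of its group association scheme normalizes $E(G)^*$. If $G$ has trivial solvable radical and $f$ is a scheme isomorphism onto the scheme of a group $G'$ with $1^f=1$, then $G'$ has trivial solvable radical and $f$ is standard. In particular, a group whose socle is a nonabelian minimal normal subgroup is determined by its scheme among all finite groups.*

Section 2 contains preliminary results, including what we need about primitive groups. The two theorems are proved in Section 3 and the corollaries in Section 4. Section 5 discusses the scope of the results.

## 2. Preliminaries

Let $G^*\le X\le\operatorname{Sym}(G)$. An $L(G)$-invariant partition of $G$ consists of the left cosets of a subgroup, and an $R(G)$-invariant one consists of right cosets. Hence the blocks of $X$ containing $1$ are normal subgroups of $G$. We call them *$X$-normal*. Products and intersections of $X$-normal subgroups are $X$-normal.

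We write $X^\Lambda$ for the group induced on $\Lambda$ by its setwise stabilizer in $X$. If a permutation $f$ stabilizes $\Lambda$, then $f|_\Lambda$ denotes the permutation of $G$ that agrees with $f$ on $\Lambda$ and fixes all other points.

We use the following standard facts [1, §31].

- Distinct components commute.
- A component lies in or centralizes every subgroup that it normalizes.
- An automorphism of a perfect group that is trivial modulo the centre is trivial.
- A perfect central extension of a direct product of nonabelian simple groups is the product of its components, one above each simple factor.

Since $gk$ and $kg$ are conjugate, a colouring is constant on $gK$ exactly when it is constant on $Kg$. So the definition of $P(K)$ is left–right symmetric.

**Lemma 2.1.** *Let $\Gamma=\operatorname{Cay}(G,c)$, let $K\neq1$, and let $P(K)\le H\le G$. Then $R(k)|_H$ and $L(k)|_H$ lie in $\operatorname{Aut}(\Gamma)$ for all $k\in K$. Suppose also that $H=K\times C$ and that $c$ is constant on $z(K\setminus\{1\})$ for each $z\in C$. Then $\operatorname{Aut}(\Gamma)$ contains $\operatorname{Sym}(K)$, acting on the first coordinate of $H$ and trivially outside $H$.*

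*Proof.* The permutation $R(k)|_H$, and in the second case each element of $\operatorname{Sym}(K)$, preserves colours inside $H$ and stabilizes every left $K$-coset. For $x\in H$ and $y\notin H$, the colours $c(y^{-1}xk)$ and $c(k^{-1}x^{-1}y)=c(x^{-1}yk^{-1})$ do not depend on $k\in K$. So all colours are preserved. The claim for $L(k)|_H$ follows by symmetry. ∎

The almost simple case of the next lemma appears in [12].

**Lemma 2.2.** *Let $G$ and $G'$ have trivial solvable radical. A bijection $f\colon G\to G'$ with $1^f=1$ that conjugates $E(G)^*$ onto $E(G')^*$ is standard. Every standard map $f$ of type $J$ satisfies*
$$y^f(x^f)^{-1}=\bigl((yx^{-1})^{x_J}\bigr)^f\qquad\text{for all }x,y\in G.\tag{2}$$

*Proof.* Put $E=E(G)$. The stabilizer of $x$ in $E^*$ is $\Delta_x=\{L(e)R(e^x)\mid e\in E\}$. It is a direct product of diagonal subgroups, each joining a left factor $L(T)$ to the right factor $R(T^x)$. Also $\Delta_x^f=\Delta'_{x^f}$. Taking $x=1$ gives an isomorphism $\varphi\colon E\to E(G')$ with $(L(e)R(e))^f=L(e^\varphi)R(e^\varphi)$.

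Let $J$ be the product of the components $T$ for which $R(T)^f$ is a left factor. For such $T$, the group $L(T)^f$ is a right factor, so $R(T^x)^f$ is a left factor for all $x$. Thus $J\trianglelefteq G$.

For $t\in T$, conjugation by $f$ sends $L(t)R(t^x)$ to $L(t^\varphi)R(t^{x\varphi})$ if $T\not\le J$, and to $L(t^{x\varphi})R(t^\varphi)$ if $T\le J$. These elements fix $x^f$. Hence $x^f$ acts on $T^\varphi$ as $\varphi^{-1}x\varphi$ in the first case and as $\varphi^{-1}x^{-1}\varphi$ in the second. So $f$ is standard.

For (2), write $x=(a,b)$ and $y=(a_1,b_1)$ according to their actions on $J$ and $\mathbf C_E(J)$. Then $y^f(x^f)^{-1}=\varphi^{-1}(a_1^{-1}a,b_1b^{-1})\varphi$. Its preimage under $f$ is $(a^{-1}a_1,b_1b^{-1})=(yx^{-1})^{x_J}$. ∎

We now turn to primitive groups. For almost simple $M$, the following lemma is contained in [2, Lemma 2.6].

**Lemma 2.3.** *Let $M$ be a nonsolvable group, and let $Y$ be an almost simple primitive group on $M$ containing $M^*$. Then $Y\ge\operatorname{Alt}(M)$.*

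*Proof.* The maximal subgroup $Y_1$ contains $\operatorname{Inn}(M)\cong M/\mathbf Z(M)$. So $Y=R(M)Y_1$ is an exact factorization with both factors nonsolvable. Li, Wang and Xia [9, Theorem 1.2] list all such factorizations in a table of 23 rows.

In rows 1–11 the socle is $\mathrm A_m$. One factor lies between $\mathrm A_{m-k}$ and $\mathrm S_{m-k}\times \mathrm S_k$, where $1\le k\le5$ and $m>2k$, and the other is $k$-homogeneous. The centralizer of the first factor has order at most $k!$, which is less than the order of that factor. Since $L(M)$ centralizes $R(M)$, the first factor must be $Y_1$. A nonabelian $2$-homogeneous group has trivial centralizer in $\mathrm S_m$, so $k=1$. Thus the action is natural and $Y\ge\operatorname{Alt}(M)$.

The other rows are as follows. We list the solvable residuals of the two factors.

| Row | $\operatorname{Soc}(Y)$ | Residuals | Row | $\operatorname{Soc}(Y)$ | Residuals |
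|---|---|---|---|---|---|
| 12 | $\mathrm{SL}_4(4)$ | $\mathrm{SL}_2(16),\ \mathrm{SL}_3(4)$ | 18 | $\mathrm{Sp}_8(2)$ | $\mathrm A_5,\ \Omega_8^-(2)$ |
| 13 | $\mathrm{SU}_4(4)$ | $\mathrm{SL}_2(16),\ \mathrm{SU}_3(4)$ | 19 | $\Omega_8^+(2)$ | $2^4{:}\mathrm A_5,\ \mathrm A_9$ |
| 14 | $\mathrm{Sp}_4(4)$ | $\mathrm A_5,\ \mathrm{SL}_2(16)$ | 20 | $\Omega_8^+(2)$ | $\mathrm A_5,\ \mathrm{Sp}_6(2)$ |
| 15 | $\mathrm{Sp}_6(2)$ | $\mathrm A_5,\ \mathrm{SU}_3(3)$ | 21 | $\Omega_8^+(4)$ | $\mathrm{SL}_2(16),\ \mathrm{Sp}_6(4)$ |
| 16 | $\mathrm{Sp}_6(2)$ | $2^4{:}\mathrm A_5,\ \mathrm{SL}_2(8)$ | 22 | $\mathrm M_{24}$ | $2^4{:}\mathrm A_7,\ \mathrm{PSL}_2(23)$ |
| 17 | $\mathrm{Sp}_6(4)$ | $\mathrm{SL}_2(16),\ \mathrm G_2(4)$ | 23 | $\mathrm M_{24}$ | $\mathrm{PSL}_3(4),\ \mathrm{PSL}_2(23)$ |

The residual of $M$, modulo a central subgroup, embeds in the residual of $Y_1$. Comparing prime divisors leaves only rows 14 and 18–21, with $M$ as the first factor. Row 19 is impossible because $2^4{:}\mathrm A_5$ does not embed in $\mathrm A_9$.

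Put $q=2$ in rows 14, 18 and 20, where $|M|=120$, and $q=4$ in row 21, where $|M|=16320$. After applying an automorphism of the socle, we have $Y\le\mathrm{P\Gamma Sp}_8(q)$. In rows 14 and 18, $Y$ acts on the quadratic forms of minus type that polarize to the symplectic form. In rows 20 and 21, it acts on the nonsingular $1$-spaces of an invariant quadratic form.

Take $g\in R(M)$ of prime order $q^2+1$. If $g$ fixes a nonzero vector, then its fixed space is nondegenerate of dimension $4$. That space carries forms of both types in the first action, and contains a nonsingular vector in the second. So $g$ fixes a point, which is impossible.

Hence $g$ fixes no nonzero vector, and its centralizer in $\mathrm{Sp}_8(q)$ is $\mathrm{GU}_2(q^2)$ or has order $(q^2+1)^2$. The $2$-part of $|\mathbf C_Y(g)|$ is therefore at most $4$ if $q=2$, and at most $32$ if $q=4$. But $L(M)\le\mathbf C_Y(g)$, and the $2$-part of $|M|$ is $8$ or $64$, respectively. This is a contradiction. ∎

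For a nonabelian simple group $T$ and $k\ge2$, let $D(k,T)=T^k.(\operatorname{Out}(T)\times \mathrm S_k)$ be the full diagonal group of degree $|T|^{k-1}$. We need two inequalities. The Chermak–Delgado theorem [8, §1G] gives
$$|A|\,|\mathbf C_W(A)|\le|W|\quad\text{if }A\le W\text{ and }W\text{ has trivial solvable radical}.\tag{3}$$
The second is
$$|T|>9\,|\operatorname{Out}(T)|^2.\tag{4}$$
For $|\operatorname{Out}(T)|\ge9$ this follows from $|\operatorname{Out}(T)|^3<|T|$ [5, Lemma 4.8]. Otherwise only the groups of orders $60,168,360,504$ need checking, and they have $|\operatorname{Out}(T)|=2,2,4,3$.

**Lemma 2.4.** *Let $M$ be a group with $M^*\le W\le \operatorname{Sym}(M)$, where $W$ is permutation isomorphic to $D(k,T)$. Then $k=2$, $M\cong T$ and $M^*=\operatorname{Soc}(W)$.*

*Proof.* Put $A=R(M)$ and $B=L(M)$, and let $\bar A,\bar B$ be their images in $\mathrm S_k$. By (3), $|A\cap T^k|\,|B\cap T^k|\le|T|^k$. Since $|A|=|B|=|T|^{k-1}$, inequality (4) gives
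$$|\bar A\bar B|\,|\bar A\cap\bar B|=|\bar A|\,|\bar B|>9|T|^{k-3}.$$
The abelian group $\bar A\cap\bar B$ has order at most the product of its orbit lengths, hence at most $3^{k/3}$. The left side is at most $9$ for $k=3$ and at most $96$ for $k=4$, so these cases are impossible. Every prime divisor of $|\bar A\bar B|$ divides $|T|$, and $4$ divides $|T|$. Hence
$$|\bar A\bar B|\le\prod_{p\,\mid\,|T|}p^{(k-1)/(p-1)}\le|T|^{(k-1)/2}.$$
For $k\ge5$ we have $3^{k/3}|T|^{(k-1)/2}\le9|T|^{k-3}$. Therefore $k=2$.

Let $A^+$ and $B^+$ be the intersections of $A$ and $B$ with the index $2$ subgroup $\operatorname{Hol}(T)\le\operatorname{Aut}(T)\times\operatorname{Aut}(T)$ of $W$. Suppose that $A\ne A^+$. Then $B^+$ commutes with an element interchanging the two factors. So it projects injectively to each copy of $\operatorname{Aut}(T)$, with image of order at least $|T|/2$. By (3), each projection of $A^+$ has order at most $2|\operatorname{Out}(T)|$. Then $|T|/2\le4|\operatorname{Out}(T)|^2$, contrary to (4). Hence $A\le\operatorname{Hol}(T)$, and likewise $B\le\operatorname{Hol}(T)$.

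Identify the sets $M$ and $T$ so that their identity elements agree, and write $\circ$ for the product of $M$. The following calculation comes from the theory of two-sided skew braces [14]. As $A,B\le\operatorname{Hol}(T)$, we have
$$(xy)\circ u=(x\circ u)u^{-1}(y\circ u),\qquad x\circ(uv)=(x\circ u)x^{-1}(x\circ v).$$
Expanding $(xy)\circ(uv)$ in both orders shows that $x^{-1}(x\circ v)v^{-1}$ commutes with $u^{-1}(y\circ u)y^{-1}$ for all $x,y,u,v$. The maps $\lambda_x\colon v\mapsto x^{-1}(x\circ v)$ and $\rho_u\colon y\mapsto u^{-1}(y\circ u)$ are automorphisms of $T$, and we have shown that the normal subgroups $[T,\lambda_x]$ and $[T,\rho_u]$ commute. So either all $\lambda_x$ are trivial or all $\rho_u$ are. Thus $\circ$ is the product of $T$ or its opposite. ∎

**Lemma 2.5.** *Let $G$ be nonsolvable, and let $X\ge G^*$ be primitive on $G$. Then $G=M_1\times\dots\times M_r$, where $X$ preserves this Cartesian decomposition and is transitive on its coordinates, and one of the following holds:*

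(I) *the $M_i$ are nonabelian simple and $\operatorname{Soc}(X)=G^*$;*

(II) *$\operatorname{Soc}(X)=\operatorname{Alt}(M_1)\times\dots\times\operatorname{Alt}(M_r)$.*

*In both cases $\operatorname{Soc}(X)$ has trivial centralizer in $\operatorname{Sym}(G)$.*

*Proof.* The degree is not a prime power. By the O'Nan–Scott theorem [10], $X\le Y\wr \mathrm S_r$ in product action on $\Omega^r$ for some $r\ge1$. Here either $Y$ is almost simple and primitive with $\operatorname{Soc}(X)=\operatorname{Soc}(Y)^r$, or $Y=D(k,T)$. The second case includes the twisted wreath type, since $\operatorname{Hol}(T^r)\le D(2,T)\wr \mathrm S_r$.

Each $g\in L(G)\cup R(G)$ has a transitive centralizer in $X$. So the Hamming distance from $\omega$ to $\omega^g$ is independent of $\omega\in\Omega^r$. Suppose that $g$ has a cycle of length $\ell\ge2$ on the coordinates. After relabelling, it acts on those coordinates as
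$$(\omega_1,\dots,\omega_\ell)\mapsto(\omega_\ell^a,\omega_1,\dots,\omega_{\ell-1})\qquad\text{with }a\in\operatorname{Sym}(\Omega).$$
They contribute at most $1$ to the distance when the $\omega_i$ are equal. They contribute at least $2$ when $\omega_\ell\ne\omega_{\ell-1}$ and $\omega_\ell^a\ne\omega_1$, which can be arranged as $|\Omega|\ge3$. This contradiction shows that $G^*\le Y^r$.

The fibres of each coordinate are therefore the cosets of a normal subgroup of $G$. Hence $G=M_1\times\dots\times M_r$, where $M_i^*$ acts on the $i$th coordinate as a subgroup of $Y$. Some $M_i$ is nonsolvable, so Lemma 2.3 gives (II) if $Y$ is almost simple. Otherwise Lemma 2.4 gives $G^*=\operatorname{Soc}(Y)^r$. This group is normal in $X$ and has trivial centralizer, so (I) holds. The remaining assertions are immediate. ∎

## 3. Automorphism groups

### 3.1. Minimal blocks

In this subsection $X$ is any group with $G^*\le X\le\operatorname{Sym}(G)$. We need this generality because the group that $\operatorname{Aut}(\Gamma)$ induces on a quotient need not be a full automorphism group.

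Let $B$ be a minimal nontrivial $X$-normal subgroup, and suppose that $B$ is nonsolvable. Then $X^B$ is primitive, so Lemma 2.5 gives $B=M_1\times\dots\times M_r$, of type I or II. Let $N(B)\trianglelefteq X$ consist of the elements that stabilize every $B$-coset $\Lambda$ and induce on it an element of $\operatorname{Soc}(X^\Lambda)$. The next lemma plays the role of the principal section in [12].

**Lemma 3.1.** *The group $N(B)$ is a direct product of nonabelian simple groups, called strips. The support of a strip is a union of $B$-cosets $\Lambda$, on each of which the strip induces one simple factor of $\operatorname{Soc}(X^\Lambda)$. Each such factor is induced by exactly one strip.*

*Let $M=M_i$ be nonsolvable. Then there are subgroups $H,H^-\ge B$ such that, for each $x\in G$, the group $R(M)|_{xH}$ lies in a strip with support $xH$, and $L(M)|_{H^-x}$ lies in a strip with support $H^-x$.*

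*In type I these groups are the strips themselves. In type II we have $H=H^-$, and $M^*|_H$ lies in a strip $Q\cong\operatorname{Alt}(M)$ that is normalized by $L(H)$ and whose orbits on $H$ have length $|M|$.*

*Proof.* Identify $B$ with $xB$ by $b\mapsto xb$. This identifies $X^B$ with $X^{xB}$. For $m\in M$, the permutations $R(m)$ and $L(m)$ then act on $xB$ as $R(m)$ and $L(m^x)$. Conjugation by $x$ permutes the $M_j$, since they are the orbits of $1$ under the simple factors of $\operatorname{Soc}(X^B)$. A nonsolvable regular group has noncyclic Sylow $2$-subgroups, so it consists of even permutations. It follows that $R(M)$ and $L(M)$ lie in $N(B)$, and that each of them acts faithfully on every $B$-coset within a single simple factor.

Now $N(B)^B$ is normal in $X^B$ and contains $M^*$, so it equals $\operatorname{Soc}(X^B)$. The same then holds on every coset. By Scott's lemma [13], a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups on disjoint sets of factors. Applied to $N(B)$, this gives the strips. No strip involves two factors from one coset, because $N(B)^\Lambda$ is the whole socle.

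The group $R(M)$ singles out one simple factor on each coset. The strips onto which $R(M)$ projects nontrivially involve exactly these factors. So their supports partition $G$, and the projections of $R(M)$ are its restrictions to these supports. The partition is invariant under $L(G)$, which centralizes $R(M)$. Hence it consists of the left cosets of a subgroup $H$, and $L(H)$ normalizes the strip with support $H$.

The argument for $L(M)$ is symmetric. In type I the strips have order $|M|$. In type II the groups $L(M)$ and $R(M)$ single out the same factor on $B$. The last assertions follow. ∎

**Lemma 3.2.** *Let $H$ be a group, and let $\mathrm A_n\cong Q\le\operatorname{Sym}(H)$ with $n\ge7$. Suppose that $L(H)$ normalizes $Q$ and that every $Q$-orbit has length $n$. Let $M=1^Q$, and let $C$ be the set of fixed points of $Q_1$. Then $M$ and $C$ are subgroups, $C$ is a left transversal of $M$, and $Q_1$ is transitive on $z(M\setminus\{1\})$ for each $z\in C$. If $A\le H$ and $A^*\le Q$, then $A\le M$ and $C$ centralizes $A$.*

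*Proof.* The action on each orbit is equivalent to the natural action. So $Q_1$ fixes one point of each orbit and is transitive on the others. The orbits form an $L(H)$-invariant partition, and so do the fixed point sets of the point stabilizers. Hence they are the left cosets of subgroups $M$ and $C$, respectively. Finally, $R(A)\le Q$, and conjugation by any element of $A$ lies in $Q_1$. ∎

### 3.2. Arbitrary groups

From now on, $\Gamma=\operatorname{Cay}(G,c)$ and $X=\operatorname{Aut}(\Gamma)$. Note that $c$ is constant on $X_1$-orbits. The following lemma lets us factor out a block of arbitrary structure.

**Lemma 3.3.** *Let $T$ be a component of $G$ for which condition* (b) *of Theorem 1.1 fails. Let $O$ be an $X$-normal subgroup centralized by $T$, and let $U$ be the kernel of $X$ on the $O$-cosets. Then $T^*$ centralizes $U$.*

*Proof.* The normal closure $F$ of $T$ in $G$ centralizes $O$. So the group $\Delta_x=\{L(e)R(e^x)\mid e\in F\}$ fixes $xO$ pointwise. Since $U$ stabilizes $xO$, the normal subgroup $[U,\Delta_x]$ of $U$ also fixes $xO$ pointwise.

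Let $g\notin\mathbf C_G(T)$. Then $\langle\Delta_1,\Delta_g\rangle$ contains $R([F,g])$, and $[F,g]\trianglelefteq F$. Suppose that $[F,g]$ centralizes $T$. Then $t^g\in t\,\mathbf C_G(T)$ for all $t\in T$. So $g$ normalizes $T$ and acts trivially on $T/\mathbf Z(T)$, and hence on $T$, a contradiction. Thus $T\le[F,g]$, and therefore $T^*\le\langle\Delta_1,\Delta_g\rangle$.

Both $\Delta_1$ and $\Delta_g$ normalize $V=[U,\Delta_g][U,\Delta_1]$ and act trivially on $U/V$. Hence $[U,T^*]\le V$. As $[U,\Delta_g]$ fixes $g$ and $[U,\Delta_1]$ fixes $1$, we obtain
$$g^{[U,T^*]}\subseteq g^{V}=g^{[U,\Delta_1]}\subseteq g^{X_1}\qquad\text{for all }g\notin\mathbf C_G(T).\tag{5}$$

The group $[U,R(T)]$ is normalized by $L(G)$, so its orbits are the left cosets of a subgroup $K$. If $K\ne1$, then (5) gives $P(K)\le\mathbf C_G(T)$, contrary to the hypothesis. Hence $[U,R(T)]=1$. By symmetry, $[U,L(T)]=1$. ∎

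**Proof of Theorem 1.1.** Suppose first that $R(T)$ is subnormal in $X$. Then it is a component of $X$, so it lies in or centralizes every subgroup of $X$ that it normalizes. We exclude the three conditions using Lemma 2.1.

- If (a) holds, then $R(T)$ normalizes $R(T)|_{P(T)}\le X$, but neither centralizes it nor lies in it.
- If (b) holds, put $C=\mathbf C_G(T)$ and $A=\langle R(k)|_{xC}\mid k\in K,\ x\in G\rangle\le X$. For $t\in T$, the element $R(t)$ conjugates $R(k)|_{xC}$ to $R(k)|_{xtC}$. So $R(T)$ normalizes $A$ and does not centralize it. Also $R(T)\not\le A$, since $A$ stabilizes $C$.
- If (c) holds, then $R(T)\le\operatorname{Sym}(T)\le X$, and $R(T)$ is not subnormal in $\operatorname{Sym}(T)$.

Conversely, suppose that none of (a)–(c) holds, and let $Y$ be the normal closure of $T^*$ in $X$. We show that $R(T)$ is a component of $Y$ and that $Y\le E(G)^*$. This proves the remaining assertions of the theorem.

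Let $O$ be the largest $X$-normal subgroup centralized by $T$, and let $U$ be the kernel of $X$ on the $O$-cosets. Bars denote images in $G/O$ and in $X/U\le\operatorname{Sym}(G/O)$. By Lemma 3.3, $Y$ centralizes $U$, and in particular $O^*$. The centralizer in $\operatorname{Sym}(xO)$ of the group induced by $O^*$ is abelian. Hence
$$\text{a perfect subgroup of }Y\text{ that stabilizes an }O\text{-coset fixes it pointwise.}\tag{6}$$

Let $\bar B=B/O$ be a minimal nontrivial $\bar X$-normal subgroup. By the choice of $O$, the component $T$ does not centralize $B$, so $T\le B$. The component $\bar T$ of $\bar B$ lies in one of the factors $\bar M$ given by Lemma 2.5. Let $\bar H=H/O$ and $\bar H^-=H^-/O$ be the subgroups attached to $\bar M$ in Lemma 3.1.

The group $\bar Y$ is normal in $N(\bar B)$, so it is a product of strips. Since $Y$ is a perfect central extension of $\bar Y$, it is the product of its components, with one component $Q$ above each strip $\bar Q\le\bar Y$. By (6), the support of $Q$ is the preimage of the support of $\bar Q$.

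The group $R(\bar T)$ projects nontrivially onto exactly those strips that contain some $R(\bar M)|_{\bar x\bar H}$. Being perfect, $R(T)$ lies in the product of the components above these strips. Their supports are the left cosets of $H$, so $R(T)|_{xH}\le X$ for all $x$. For $x\notin H$, this group fixes $1$ and is transitive on $xT$. Hence $P(T)\le H$, and $H=G$ because (a) fails. Similarly $H^-=G$.

Suppose that $\bar B$ has type II. Then $T^*$ lies in one component $Q$ of $Y$, which is normalized by $L(G)$ and satisfies $\bar Q\cong \mathrm A_n$ with $n=|\bar M|\ge60$. So $Q$ is $\mathrm A_n$ or its double cover, and in both cases the preimage of $\mathrm A_{n-1}$ is perfect. By (6), the stabilizer in $Q$ of any $O$-coset fixes that coset pointwise. Hence $Q\cap U=1$, so $Q\cong \mathrm A_n$, and all $Q$-orbits on $G$ have length $n$.

Apply Lemma 3.2 to $Q\le\operatorname{Sym}(G)$ with $A=T$, obtaining subgroups $M$ and $C$. If $M=T$, then (c) holds. If $M>T$, then $zmT$ is not partial for any $z\in C$ and $m\in M\setminus T$. So $P(T)\le CT\ne G$, and (a) holds. Both outcomes are excluded.

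Therefore $\bar B$ has type I, and $R(\bar T)$ and $L(\bar T)$ are strips. Every strip in $\bar Y$ is conjugate to one of these two, so it has full support. By Lemma 3.1 it equals $R(\bar M_i)$ or $L(\bar M_i)$ for some $i$.

If $\bar Q=R(\bar M_i)$, then $L(G)$ normalizes $Q$ and acts trivially on $Q/\mathbf Z(Q)$. So $L(G)$ centralizes $Q$, which gives $Q\le R(G)$. As $Q$ is subnormal in $X$, we have $Q=R(T_1)$ for a component $T_1$ of $G$. The case $\bar Q=L(\bar M_i)$ is symmetric. Hence $Y\le E(G)^*$. The component of $Y$ above $R(\bar T)$ contains $R(T)$ and has the form $R(T_1)$, so it equals $R(T)$. ∎

### 3.3. Groups with trivial solvable radical

In this subsection $G$ has trivial solvable radical. Every nontrivial subnormal subgroup of $G$ then has trivial centre and contains a component. So Lemma 3.1 applies to every minimal $X$-normal subgroup $B$ and to each of its factors $M_i$. We first recover these factors from $c$.

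**Lemma 3.4.** *Let $M=M_i$, $H$ and $H^-$ be as in Lemma 3.1, and let $T\le M$ be a component. Then $K_T=M$ and $H_T=P(M)=H=H^-$. In type I, $D_T=\{1\}$. In type II, $D_T=M$ and $H=M\times\mathbf C_H(M)$. In that case $X$ contains $\operatorname{Sym}(M)$, acting as in Lemma 2.1, and the strip $Q$ is its subgroup $\operatorname{Alt}(M)$.*

*Proof.* For $x\notin H$, the group $R(M)|_{xH}$ fixes $1$ and is transitive on $xM$. Hence $P(M)\le H$.

For the converse, take $1\ne m\in M$ and put $\rho=R(m)|_{P(M)}$, which lies in $X$ by Lemma 2.1. On $B$ it changes only the $M$-coordinate. Since $X^B$ preserves the Cartesian decomposition, $\rho$ acts in the same way on all $M$-cosets in $B$. Hence $B\le P(M)$, and so $\rho\in N(B)$. Its projection onto the strip containing $R(M)|_H$ is nontrivial, so it acts nontrivially on every $B$-coset in $H$. Thus $H=P(M)$. By symmetry, $H^-=P(M)$.

Suppose that $B$ has type II. Lemma 3.2 with $A=M$ gives $H=M\times C$, so $C=\mathbf C_H(M)$. It also shows that $c$ is constant on $z(M\setminus\{1\})$ for each $z\in C$. Hence $\operatorname{Sym}(M)\le X$ by Lemma 2.1. The $Q$-equivariant bijection $M\to zM$ sends $1$ to $z$ and commutes with $R(M)$, so it is $m\mapsto zm$. Thus $Q=\operatorname{Alt}(M)$.

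Still in type II, the partial $T$-cosets are exactly the cosets $zT$ with $z\in C$ and $zM$ partial. These elements $z$ generate $C$, as $P(M)=H$. Hence $P(T)=T\times C$ and $C_T=C$, and it follows that $M\subseteq D_T$.

In both types, $C_T$ contains every $M_j$ with $j\ne i$. Let $1\ne g\in D_T$, and put $\tau=\prod_{z\in C_T}(z,zg)$. Each of $C_T$ and $C_Tg$ contains at most one element of $T$. So $\tau$ fixes a point of the block $B$, and therefore $g=1^\tau\in B$. Since $g$ centralizes $C_T$, we get $g\in M$. This proves that $D_T=M$ in type II.

In type I we have $M=T$, and $\tau$ acts on $B$ as the transposition $(1,g)$ in the $T$-coordinate. This transposition therefore normalizes $T^*$ in $\operatorname{Sym}(T)$. Its commutator with any $R(t)$ lies in $T^*$ and moves at most four points, whereas a nonidentity element of $T^*$ moves at least $|T|/2$ points. So the transposition centralizes the transitive group $R(T)$, which is absurd. Hence $D_T=\{1\}$.

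The formulas for $K_T$ and $H_T$ now follow in both types. ∎

**Lemma 3.5.** *Let $\mathcal B$ be the set of minimal nontrivial $X$-normal subgroups.*

(a) *$\operatorname{Soc}(X)=\prod_{B\in\mathcal B}N(B)$, and this group has trivial centralizer in $X$.*

(b) *$B\le H_T$ for every $B\in\mathcal B$ and every component $T$.*

(c) *If a component $T$ lies in no member of $\mathcal B$, then $T\not\le H_{T_1}$ for some component $T_1$ that lies in a member of $\mathcal B$.*

*In particular, the basal components are exactly those lying in members of $\mathcal B$.*

*Proof.* (a) The product $N$ of the groups $N(B)$ is a product of minimal normal subgroups of $X$. If $\mathbf C_X(N)\ne1$, then its orbit through $1$ contains some $B\in\mathcal B$. So $\mathbf C_X(N)$ induces a transitive group on $B$ that centralizes $\operatorname{Soc}(X^B)$, contrary to Lemma 2.5. Hence $\mathbf C_X(N)=1$ and $N=\operatorname{Soc}(X)$.

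(b) If $T\le B$, this follows from Lemma 3.4. Otherwise take $1\ne t\in T$. The automorphism $R(t)|_{P(T)}$ moves $1$ out of the block $B$, so it moves every point of $B$. Hence $B\le P(T)\le H_T$.

(c) Suppose not. Every strip is $L(G)$-conjugate to one whose support contains $1$. By Lemma 3.4, such a strip is $R(M)|_H$, $L(M)|_H$ or $\operatorname{Alt}(M)$, where $M=K_{T_1}$ and $H=H_{T_1}$ for a component $T_1$ of some $B\in\mathcal B$. Since $T$ centralizes $B$, we have $T\le\mathbf C_H(M)$, so $R(T)$ centralizes this strip. As $R(T)$ also centralizes $L(G)$, it centralizes $N$. This contradicts (a). ∎

**Proof of Theorem 1.2.** By Lemmas 3.4 and 3.5, the supports of the simple factors of $\operatorname{Soc}(X)$ are the cosets $xH_T$ with $T$ basal. So $\mathcal H$ is the set of those supports that differ from $G$.

For $B\in\mathcal B$, the group $X^B$ is transitive on the coordinates of $B$, so all strips in $N(B)$ have supports of the same size. Hence $K$ is the product of those $B\in\mathcal B$ whose strips have proper support. The $K$-cosets are then the orbits of the group generated by all strips with proper support.

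An isomorphism $\Gamma\to\Gamma'$ conjugates $\operatorname{Soc}(X)$ onto $\operatorname{Soc}(X')$. It therefore maps $\mathcal H$ onto $\mathcal H'$ and $K$-cosets onto $K'$-cosets. This proves the first assertion of the theorem and the necessity of the conditions in (b).

*Part* (b). We have seen that $1\ne K\trianglelefteq G$, and Lemma 3.5(b) gives $K\le H_T$. The socle $E$ of $G$ normalizes $T$, and hence normalizes $H_T$ and its solvable radical $A$. Then $[A,E]$ is a solvable normal subgroup of $E$, so it is trivial. Thus $A\le\mathbf C_G(E)=1$.

Let $f$ satisfy the two conditions, and let $x,y\in G$. If $x$ and $y$ lie in a common member of $\mathcal H$, then $f$ preserves the colour of $(x,y)$. Otherwise $x^{-1}yK$ is disjoint from $H_T=P(K_T)$ for all $T\in\mathcal T$. On this coset, $c$ is invariant under right multiplication by each $K_T$, so it is constant. The same reasoning applies to $x^f$ and $y^f$, which lie in no common member of $\mathcal H'$. Since $f$ induces an isomorphism of the quotients, the pairs $(x,y)$ and $(x^f,y^f)$ have the same colour.

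*Part* (a). Now $H_T=G$ for all basal $T$, so every component is basal by Lemma 3.5(c). By Lemma 3.4, the groups $M_1,\dots,M_r$ are pairwise commuting direct factors of $G$ with trivial centres. Hence $G=M_0\times\dots\times M_r$. The same lemma shows that $X$ contains each $\operatorname{Sym}(M_i)$ with $i\ge1$, and that
$$\operatorname{Soc}(X)=E(M_0)^*\times\operatorname{Alt}(M_1)\times\dots\times\operatorname{Alt}(M_r).$$

Let $f\colon\Gamma\to\Gamma'$ be an isomorphism with $1^f=1$. The semiregular simple factors of $\operatorname{Soc}(X)$ are exactly those in $E(M_0)^*$. So $r=r'$, and $f$ conjugates $E(M_0)^*$ onto $E(M_0')^*$. After renumbering, it conjugates each $\operatorname{Alt}(M_i)$ onto $\operatorname{Alt}(M_i')$.

For $i\ge1$, two vertices have the same $M_i$-coordinate exactly when they have the same stabilizer in $\operatorname{Alt}(M_i)$. They have the same $M_0$-coordinate exactly when they lie in one orbit of $\prod_{i\geq1}\operatorname{Alt}(M_i)$. Thus $f=f_0\times\dots\times f_r$, and $f_0$ is standard by Lemma 2.2.

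Finally, let $f$ be any product of this form with $1^f=1$, where $f_0$ has type $J$. The colour of an element of $G'$ depends only on its $M_0'$-coordinate and on which of its other coordinates are trivial. So (2) gives
$$c'\bigl(y^f(x^f)^{-1}\bigr)=c'\bigl(((yx^{-1})^{x_J})^f\bigr)\qquad\text{for all }x,y\in G.$$
Hence $f$ is an isomorphism if and only if $c'((g^{x_J})^f)=c(g)$ for all $g,x\in G$. The case $x=1$ says that $c'(g^f)=c(g)$ for all $g$. Given this, the general case says that $c(g^{x_J})=c(g)$. ∎

## 4. Applications

### 4.1. Characterizations

**Proof of Corollary 1.5.** Put $X=\operatorname{Aut}(\Gamma)$ and $E=E(G)$. Since $S$ is normal and inverse-closed, $\iota\in X$. If (1) holds, then $E^*\trianglelefteq X$.

Conversely, suppose that $E^*\trianglelefteq X$, and let $f\in X_1$. In case (a), Lemma 2.2 shows that $f$ is standard, and its type must be $1$ or $E$. In case (b), $f$ permutes the two components $L(G)$ and $R(G)$ of $E^*$, so $f$ or $f\iota$ normalizes $R(G)$. In both cases $f$ or $f\iota$ lies in $\operatorname{Aut}(G)$, and hence in $\operatorname{Aut}(G,S)$. So (1) is equivalent to $E^*\trianglelefteq X$, and it remains to interpret the conditions of Theorem 1.1.

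Condition (c) would force $G=T$ with $\Gamma$ complete or edgeless, which is excluded. If $G$ is quasisimple, then condition (a) never holds, and condition (b) says that $S\setminus\mathbf Z(G)$ is a union of $K$-cosets for some $1\ne K\le\mathbf Z(G)$. This proves part (b).

For part (a), we show that condition (b) implies condition (a). If condition (b) holds, then
$$A=\{a\in\mathbf C_G(T)\mid c(ga)=c(g)\text{ for all }g\notin\mathbf C_G(T)\}$$
is a nontrivial subgroup normalized by $E$. As $\mathbf C_G(E)=1$, the subgroup $[A,E]\le A$ is a nontrivial normal subgroup of $E$, so it contains a component $T_1$. Then $P(T_1)\le\mathbf C_G(T)\ne G$. Since $T_1$ is conjugate to $T$, we get $P(T)\ne G$. ∎

For example, let $G=\mathrm{SL}_n(q)$ be quasisimple, and let $S$ consist of the elements that fix no nonzero vector. If $u$ is a transvection and $1\ne z\in\mathbf Z(G)$, then $zu\in S\setminus\mathbf Z(G)$ and $u\notin S$. So (1) holds for this derangement graph.

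### 4.2. Group association schemes

**Proof of Corollary 1.6.** Let $c(g)=g^G$, and let $T$ be a component of $G$. We check that the three conditions of Theorem 1.1 fail.

Condition (c) fails because the nonidentity elements of $T$ do not all have the same order. For condition (b), let $k\in\mathbf C_G(T)$ have prime order $p$, and choose a noncentral $t\in T$ of order prime to $p$. Then $t\notin\mathbf C_G(T)$, and $t$ and $tk$ have different orders. So no subgroup $K$ containing $k$ satisfies (b).

For condition (a), let $g\in G$ act on $E(G)/\mathbf Z(E(G))$. To each $\langle g\rangle$-orbit on the simple factors, attach the isomorphism type of the pair $(F,g^\ell)$, where $F$ is a factor in the orbit, $\ell$ is the orbit length, and $g^\ell$ is viewed as an automorphism of $F$. The multiset of these types depends only on the conjugacy class of $g$.

Replacing $g$ by $gt$ with $t\in T$ affects only the orbit of $\bar T=T/\mathbf Z(T)$, where it replaces $g^\ell$ by $g^\ell t$. Guralnick and Navarro [7, Theorem B] proved that a normal subgroup is solvable if one of its cosets lies in a single conjugacy class. Applied to $\bar T\trianglelefteq\operatorname{Aut}(\bar T)$, this shows that some $t$ changes the multiset. So every coset $gT$ is partial, and $P(T)=G$. Theorem 1.1 now gives the first assertion.

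Suppose that $G$ has trivial solvable radical, and let $f$ be as in the statement. The blocks through $1$ of the automorphism group of a group association scheme are exactly the normal subgroups. So $f$ maps the minimal normal subgroups of $G$ onto those of $G'$. None of them has prime power order, and hence $G'$ has trivial solvable radical.

After renaming colours, Theorem 1.2(a) applies, since $P(T)$ is the whole group for every component of either group. We have $r=0$ because $c$ is not constant on any $T\setminus\{1\}$. Thus $f$ is standard. If the socle of $G$ is a minimal normal subgroup, then $f$ is an isomorphism or an anti-isomorphism of groups, and so $G\cong G'$. ∎

## 5. Concluding remarks

Three features of Theorem 1.2 have no counterpart for almost simple groups, and all three occur.

- Hamming graphs on $T^r$ have several symmetric factors.
- Inversion of one coordinate is an automorphism of the group association scheme of $\mathrm A_5\times \mathrm A_5$. It is standard of a type other than $1$ or $E$.
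- The subgroups $H_T$ need not be normal. Let $G=\mathrm S_5\wr \mathrm C_2$, with components $T_1$ and $T_2$, and put $H_1=\mathrm S_5\times \mathrm A_5$ and $H_2=\mathrm A_5\times \mathrm S_5$. Colour $g$ by the set of conjugates of the coset $g\prod_{i:\,g\notin H_i}T_i$. Then $H_{T_i}=H_i$.

Theorem 1.1 gives no information when $E(G)=1$, as happens for solvable groups and for $\mathrm{AGL}_n(q)$. It is natural to ask whether all nonabelian chief factors are rigid in the same way. Suppose that $P(K)=G$ for every subgroup $K\ne1$, and that no nontrivial direct factor of $G$ behaves as $T$ does in Theorem 1.1(c). Must the cosets of the solvable radical be blocks, with $\operatorname{Aut}(\Gamma)_1$ inducing standard maps on the quotient? We leave this question open. The proof of Lemma 3.3 does not apply, because it needs $T$ to centralize the block that is factored out.
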